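\documentclass{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\dg}{^\circ}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}

\title{The optimal packings of nine, ten and eleven points in the real projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which sets of $n$ lines through the origin of $\mathbf{R}^3$ are the most widely separated? The answer is known for $n\leq 8$, the last case by a computer enumeration of Mixon and Parshall. We settle the cases $n=9,10,11$ and find every optimal packing, confirming conjectures of Conway, Hardin and Sloane (1996). A spectral argument shows that, with one exception, the contact graph of an optimal packing joins some point to its antipode in four steps. The exception is the optimal packing of eleven lines. In the other cases, the path confines the remaining lines to a small region, which we analyze directly. No computer search is used.
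\end{abstract}

\maketitle

\section{Introduction}

A set of $n$ lines through the origin of $\mathbf{R}^3$ meets the unit sphere in an \emph{antipodal $2n$-packing}, that is, a set $X=-X\subseteq S^2$ of size $2n$. Write $d$ for geodesic distance and $\psi(X)$ for the least distance between two points of $X$. The \emph{coherence} of the lines is $\cos\psi(X)$. We denote its least possible value by $\mu_n$, and call $X$ \emph{optimal} if it attains this value.

Optimal packings were determined for $n\leq6$ by \citet{fejes}, for $n=7$ by \citet{chs} and \citet{cohnwoo}, and for $n=8$ by \citet{mp}. To our knowledge, no larger case has been solved. The bounds of \citet{lev} give $\mu_9\geq0.632$, $\mu_{10}\geq0.654$ and $\mu_{11}\geq0.691$. In the other direction, a numerical search by \citet{chs} produced the following packings, to which all antipodes are to be added. An \emph{apex} over an edge is the third vertex of an equilateral triangle on that edge.

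\begin{itemize}
\item $X_9^A$ contains the heptagonal antiprism $v_0,\ldots,v_{13}$, in which $v_{j+7}=-v_j$ and any three consecutive points are equilateral. It also contains the apexes over $v_0v_2$ and $v_6v_8$ inside the heptagon $v_0v_2\cdots v_{12}$.
\item $X_9^B$ is a pinwheel of seven triangles of the same size. It consists of a triangle $w_1w_2w_3$, the outer apex $w_i^*$ over each $w_iw_{i+1}$, and the outer apex over each $w_iw_i^*$.
\item $X_{10}$ consists of a regular hexagon, the six outer apexes over its edges, which lie on a great circle, and the center of the hexagon. The center is free to rattle.
\item $X_{11}$ consists of five congruent rhombi around a point. Each of the five outermost vertices is at the minimum distance from the antipodes of two others.
\end{itemize}
Their minimum distances are $\psi_9\approx47.9821\dg$, $\psi_{10}\approx46.6746\dg$ and $\psi_{11}\approx44.4031\dg$.

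\begin{thm}\label{main}
For $n\in\{9,10,11\}$ we have $\mu_n=\cos\psi_n$. Up to isometry, the optimal packings are as follows.
\begin{enumerate}
\item[(i)] For $n=9$ there are exactly two, $X_9^A$ and $X_9^B$, and $\mu_9\approx0.66936$ is the largest root of $13x^3+x^2-5x-1$.
\item[(ii)] For $n=10$ they are $X_{10}$ and the packings obtained by moving its rattler, and $\mu_{10}=(\sqrt{33}-3)/4$.
\item[(iii)] For $n=11$ the only one is $X_{11}$, and $\mu_{11}\approx0.71443$ is the largest root of
\[
(\kappa^2+(1-\kappa^2)x^2)^2-4\kappa^2(1+\kappa)x^2(1-x),\qquad \kappa=\cos(\pi/5).
\]
\end{enumerate}
\end{thm}

The \emph{contact graph} $G(X)$ joins the pairs at distance $\psi(X)$ by geodesic edges, no two of which cross. Contact graphs have been the main tool for the Tammes problem \citep{svdw,danzer,mt}, and \citet{mp} combined them with equilibrium stresses for $n=8$. We use the same objects, but we avoid listing the graphs. Instead, we show that a stressed contact graph cannot be redrawn antipodally with shorter edges, so that a single drawing eliminates a whole family of graphs. This rests on a theorem of \citet{lovasz} and \citet{izm}, and it is a spherical relative of a comparison theorem of \citet[Theorem~4.4]{winter} for centrally symmetric polytopes.

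Section~\ref{rigid} proves this comparison principle. Section~\ref{comb} deduces that every optimal packing other than $X_{11}$ has a path of four edges between antipodes. Section~\ref{geom} describes the region that such a path leaves free, and Sections~\ref{nine}--\ref{eleven} treat $n=9,10,11$ in turn. The numerical inequalities concern explicit elementary functions and can be checked with a calculator. We do not rely on the case $n=8$. In particular, we avoid the face bound in \citet[Lemma~7(iii)]{mp}, which fails for the heptagonal antiprism.

\section{Optimality Conditions and Rigidity}\label{rigid}

Since $\mu_7=1/\sqrt3$, every edge length $\psi$ that we meet satisfies $44\dg<\psi<55\dg$. Put $\mu=\cos\psi$. The equilateral triangle of side $\psi$ has angle $\alpha\in(60\dg,72\dg)$ and height $h$, where
\[
\cos\alpha=\frac{\mu}{1+\mu},\qquad \cos h=\frac{\mu}{\cos(\psi/2)}.
\]
The \emph{cap} about $x$ is the open disc of radius $\psi$. An \emph{octagon} of side $\psi$ is a sequence $(a_j)_{j\bmod 8}$ with $a_{j+4}=-a_j$ and $d(a_j,a_{j+1})=\psi$.

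In this section and the next, $X$ is optimal, $9\leq n\leq 11$, $\psi=\psi(X)\geq\psi_{11}$, and $G(X)$ contains no octagon. Thus every path between antipodes has at least five edges. Consider the optimal packings whose contact graphs embed in $G(X)$ compatibly with the antipodal map. Choose one with the fewest edges, and let $H$ be its contact graph without the isolated vertices. Say that $H$ has $2m$ vertices and $2e$ edges.

A \emph{stress} is an antipodally symmetric system of weights $\omega_{xy}\geq0$ on the edges of $H$ such that
\begin{equation}\label{equil}
\sum_y\omega_{xy}(y-\mu x)=0
\end{equation}
at every vertex $x$. For a vector-valued function $f$ on the vertices, put
\[
Q_\omega(f)=\sum_{xy}\omega_{xy}\bigl(\mu|f_x|^2+\mu|f_y|^2-2\ip{f_x}{f_y}\bigr).
\]

\begin{lem}\label{psd}
The support $K$ of a nonzero stress $\omega$ cuts $S^2$ into convex polygons, each within an open hemisphere. If $f$ is odd, then $Q_\omega(f)\geq0$, with equality only if $f$ agrees on $K$ with a linear map.
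\end{lem}

\begin{proof}
We use Maxwell's construction. By \eqref{equil}, $\sum_y\omega_{xy}\,x\times y=0$. Hence there is a continuous, positively homogeneous, piecewise linear function on $\mathbf{R}^3$ whose gradient jumps by $\omega_{xy}\,x\times y$ as we cross the edge $xy$ in the direction $x\times y$. It is convex, so it is the support function of a polytope $P$ whose normal fan is traced by $K$. If $\dim P<3$, then $K$ contains a straight path between antipodes, which is impossible because $5\psi>180\dg$. This gives the first claim.

The facet normals of $P$ are the vertices of degree at least three in $K$. An edge of $P$ corresponds to a straight path in $K$ of some length $\theta<\pi$, say from $x$ to $y$. Along this path $\omega$ is constant, and the edge of $P$ has length $\omega\sin\psi$. For scalar $f$, the path contributes at least
\[
\frac{\omega\sin\psi}{\sin\theta}\bigl((f_x^2+f_y^2)\cos\theta-2f_xf_y\bigr)
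\]
to $Q_\omega(f)$, with equality only if $f$ is linear along it. Indeed, this expression is $\omega\sin\psi$ times the minimum of $\int_0^\theta(\dot f^2-f^2)$ with the given end values. The sum of these expressions is minus the Hessian of the volume of $P$ in its support numbers. By \citet[Theorem~2.4]{izm}, this form has exactly one negative eigenvalue, and its kernel consists of the linear functions. The negative eigenvector has constant sign by the Perron--Frobenius theorem. It is therefore even, and so orthogonal to every odd function.
\end{proof}

The next lemma is the analogue of a fact about packings in flat tori \citep{cd}. Its proof uses the second-order stress test of \citet{cw}.

\begin{lem}\label{core}
All face angles of $H$ are less than $180\dg$, some stress is positive on every edge, and $e\geq2m-2$.
\end{lem}

\begin{proof}
A vertex with an angle of at least $180\dg$ could be moved, along with its antipode, away from all its neighbors. This contradicts the choice of $H$.

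Call an odd tangent field $p$ a \emph{flex} if $L_{xy}(p):=\ip{p_x}{y}+\ip{x}{p_y}\leq0$ on every edge. We show that every flex is an infinitesimal rotation. Then $L$ has rank $2m-3$, and Stiemke's lemma gives a positive vector orthogonal to its image. This vector is a stress, and its existence forces $e\geq 2m-2$.

Suppose a flex $p$ and an odd tangent field $p'$ vanish on an antipodal set $S\neq V(H)$. Moving each $x$ to the normalization of $x+tp_x+t^2p'_x$ changes $\ip xy$ by
\[
tL_{xy}(p)+t^2\bigl(L_{xy}(p')+\ip{p_x}{p_y}-\tfrac\mu2(|p_x|^2+|p_y|^2)\bigr)+O(t^3).
\]
By the choice of $H$, no $p'$ lengthens all edges with an end outside $S$. By the theorem of the alternative, these edges carry weights $\omega\geq0$, not all zero, that satisfy \eqref{equil} outside $S$ and have $Q_\omega(p)\leq0$.

First take $S=\emptyset$. By Lemma~\ref{psd}, $p_x=Ax$ on the support $K$ of a stress, where also $L(p)=0$. The form $\ip{Ax}{x}$ then vanishes on the plane of each edge of $K$. There are at least three such planes, so $A$ is skew. After subtracting this rotation, we may assume that $S=\{x:p_x=0\}$ contains $V(K)$.

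If $S\neq V(H)$, take the weights $\omega$ for this $S$. On each closed face of $K$ choose a positive linear function $\ell$. By \eqref{equil}, the edges inside that face contribute
\[
\sum\omega_{xy}\,\ell(x)\ell(y)\,\bigl|p_x/\ell(x)-p_y/\ell(y)\bigr|^2
\]
to $Q_\omega(p)\leq 0$. So $p/\ell$ is constant on each component of the support within the face, and such a component avoids $S$. Applying $\ell$ to \eqref{equil} and summing over the component gives $(1-\mu)\sum\omega_{xy}(\ell(x)+\ell(y))=0$, which is absurd.
\end{proof}

\begin{lem}\label{compare}
If $g\colon V(H)\to S^2$ is odd and $d(g_x,g_y)\leq\psi$ on every edge, then $g$ extends to an isometry.
\end{lem}

\begin{proof}
For a positive stress, every term of $Q_\omega(g)$ is at most zero. By Lemma~\ref{psd}, every term vanishes and $g_x=Ax$ for some $A$. Then $|Ax|^2-|x|^2$ vanishes on the plane of every edge, so $A$ is orthogonal.
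\end{proof}

In particular, $H$ has no \emph{short drawing}, by which we mean an odd map to $S^2$ with $\ip{g_x}{g_y}\geq0.715$ on every edge.

\section{Contact Graphs Without Octagons}\label{comb}

The goal of this section is the following reduction.

\begin{lem}\label{reduction}
If $9\leq n\leq11$, $X$ is optimal, and $G(X)$ contains no octagon, then $X$ is isometric to $X_{11}$.
\end{lem}

The faces of $H$ are convex. Its degrees are $3$, $4$ or $5$, no vertex is surrounded by triangles, and two vertices have at most two common neighbors. Moreover, the triangle spanned by two edges at a vertex contains no further vertex. It follows that every $3$-cycle bounds a face, and every $4$-cycle bounds a face or two triangles. It also follows that a vertex off a face $F$ has at most two neighbors on $F$, which are then consecutive.

\subsection{Eliminating Large Faces}

\begin{lem}\label{width}
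For every face $F$, some path between antipodes avoids $F$ and $-F$. Hence $F$ has at most $m-5\leq6$ sides.
\end{lem}

\begin{proof}
Suppose first that no face meets both $F$ and $-F$. Let $W$ consist of the vertices off $F$ that lie on faces meeting $F$. Then $W$ is connected and avoids $-F$. A shortest path from $F$ to $-F$ connects $W$ to $-W$, and we are done.

Otherwise, some face contains $u\in F$ and $-v\in -F$. A symmetric Jordan curve then meets $H$ only in $u,v,-u,-v$, and the antipodal map exchanges its two sides. For $(a,b)=(2,3)$ or $(1,4)$, and after possibly negating $v$, the graph distances from $u$ to $v$ and $-v$ are at least $a$ and $b$. So there are $1$-Lipschitz functions $\sigma,\tau\colon V(H)\to\mathbf{Z}+\frac12$ for which $(\sigma,\tau)$ equals $\pm(\frac52,\frac{b-a}2)$ at $\pm u$ and $\pm(\frac{b-a}2,\frac52)$ at $\pm v$. Truncate $\sigma$ so that $|\sigma|\leq\frac52$, and then $\tau$ so that $|\sigma+\tau|\leq b$ and $|\sigma-\tau|\leq a$. Now $(i,j)=\frac12(\sigma+\tau,\sigma-\tau)$ maps $H$ into a $b\times a$ rectangle. It sends $\pm u,\pm v$ to the corners, and adjacent vertices to points at $\ell_1$-distance at most $1$.

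If $a=1$, send $(i,\pm\frac12)$ to longitude $45i\dg$ and latitude $\pm21\dg$, and send $(i,0)$ to longitude $44i\dg$ on the equator. If $a=2$, use the points of the closed upper hemisphere with the following first two coordinates, extended by sign changes:
\[
\begin{array}{c|cccccc}
(i,j)&(\frac12,0)&(\frac32,0)&(\frac12,1)&(\frac32,1)&(0,\frac12)&(1,\frac12)\\[2pt]\hline
x_1&0.377&0.916&0.377&0.781&0&0.68\\
x_2&0&0&0.68&\sqrt{1-0.781^2}&0.37&0.37
\end{array}
\]
In both cases, opposite corners become antipodal, and points at $\ell_1$-distance $1$ have inner product above $0.715$. Using this map on one side of the curve and extending it to an odd map gives a short drawing, a contradiction.
\end{proof}

\begin{lem}\label{hex}
No face of $H$ is a hexagon.
\end{lem}

\begin{proof}
Let $F=u_0\cdots u_5$ be a face, and put $l_i=-u_{i+3}$. By Lemma~\ref{width}, $m=11$ and the other vertices induce a decagon $x_0\cdots x_9$ with $x_{k+5}=-x_k$. Every $u_i$ has a neighbor on the decagon. Since antipodes are five steps apart,
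\begin{equation}\label{cross}
\text{a path from $u_i$ to $l_j$ with $|i-j|\leq3$ has at least $2+|i-j|$ edges.}
\end{equation}
So each $x_k$ has at most two neighbors on $\pm F$. Since $e\geq20$, each has exactly two, except possibly one antipodal pair with one each. Give $u_i$ and $l_i$ the \emph{position} $2i\bmod 12$. A vertex with two neighbors has type $U$ (neighbors $u_i,u_{i+1}$), $D$ (neighbors $l_i,l_{i+1}$) or $V$ (neighbors $u_i,l_i$). The position of $x_k$ is the mean position of its neighbors on $\pm F$.

The face between a decagon edge and $F$ contains at most one edge of $F$. Two consecutive $U$'s cannot span a rhombus with an edge of $F$. Otherwise two adjacent angles $\theta,\theta'$ of the rhombus would exceed $180\dg-\alpha$, whereas $\tan\frac\theta2\tan\frac{\theta'}2=1/\mu<1+2\mu=\cot^2\frac\alpha2$. Together with \eqref{cross}, this shows that the position advances along a decagon edge by
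\begin{equation}\label{steps}
0\text{ or }2\text{ between equal types},\qquad 1\text{ for }UV\text{ and }DV,\qquad 0\text{ for }UD.
\end{equation}

Suppose $x$ is an exceptional vertex adjacent to $F$. Each of its two steps takes a low or a high value: $0$ or $2$ with a $V$, $1$ or $3$ with a $U$, and $-1$ or $1$ with a $D$. If both steps are high, then neither neighbor is a $U$. Indeed, one $U$ violates \eqref{cross}, and two force four consecutive vertices to share an odd position. In this case we declare $x$ to have type $V$. If both steps are low, then some neighbor is a $U$, since two $V$'s would have three common neighbors, and the other options violate the cyclic order on $-F$. So in every remaining case we can shift the position of $x$ by $\pm1$ and declare it to have type $U$, in such a way that \eqref{steps} holds. We treat $-x$ symmetrically.

Five consecutive steps sum to $6$, and no three consecutive steps equal $2$. Indeed, four consecutive $U$'s or $D$'s lie on a face with at least seven sides. Four such $V$'s force two consecutive zero steps, and hence three common neighbors of some $u_i$ and $l_i$.

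Draw $F,U,V,D,-F$ at latitudes $41\dg,18\dg,0,-18\dg,-41\dg$, with longitude $30\dg$ times the position. The edges meeting $\pm F$ remain short if we shift the longitude of each $V$ by at most $18\dg$, and of each $U$ or $D$ by at most $14\dg$. A decagon edge is short if its longitudes differ by at most $46\dg$ ($UU$, $DD$), $44\dg$ ($VV$), $41\dg$ ($UV$, $DV$) or $26\dg$ ($UD$). A step of $2$ exceeds this allowance by $14\dg$, or by $16\dg$ for $VV$. A step of $1$ has $11\dg$ to spare, and a step of $0$ has at least $26\dg$. Hence the total excess of five consecutive steps is negative, and the excess of each shorter path is at most the sum of the shifts permitted at its ends. These are the conditions for this system of difference constraints to have a $5$-periodic solution. So $H$ has a short drawing, a contradiction.
\end{proof}

\subsection{Eliminating Triangles and Pentagons}

\begin{proof}[Proof of Lemma~\ref{reduction}]
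We work in the quotient of $H$ in $\mathbf{RP}^2$. Let it have $n_i$ vertices of degree $i$, $f_i$ faces with $i$ sides, and $j$ edges that lie on two triangles. Write $e=2m-2+\delta$. Counting degrees and using Euler's formula gives $n_3=n_5+4-2\delta$ and $f_3=f_5+2\delta$. No vertex of $H$ is within two steps of both $x$ and $-x$. So the number of pairs at distance at most two in the quotient is
\[
e+\sum_v\binom{\deg v}2-3f_3-2f_4-j=6m-12+\delta+n_5+(f_3-j)\leq\binom m2.
\]
Suppose $v$ lies on $t_v$ triangles and on $j_v$ of the $j$ edges. Then $2(f_3-j)=\sum_v(\frac23t_v-j_v)\geq-\frac13n_5$. It follows that $m=11$, $n_5\leq1$, $f_3\geq j$, and
\begin{equation}\label{count}
\delta+n_5+(f_3-j)\leq1.
\end{equation}
There are $10+\delta$ faces, so $f_3\leq6$. The triangles form no closed strip: a one-sided strip would join antipodes in at most four steps, and the shorter side of a two-sided strip would have a vertex surrounded by triangles. Thus $f_3-j$ is the number of edge-connected clusters of triangles.

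Suppose $f_3>0$. Then there is one cluster, $\delta=n_5=0$, $f_5=f_3$ and $f_4=10-2f_3$. The cluster is a zigzag strip, or a triangle with its three neighbors. It does not touch itself, since every $3$-cycle is a face. Equality in \eqref{count} means that the quotient has diameter two.

Let $Y$ be the set of four vertices of degree three. Suppose $v\in Y$ has $k$ neighbors in $Y$ and lies on $q$ quadrilaterals, and that $r$ of its triangles meet another triangle along the edge opposite $v$. Counting the other ten vertices gives $12-k-2t_v-q-r=10$. If $t_v=1$, then $v$ lies on two pentagons while the cluster is a single triangle, contrary to $f_5=f_3$. So $v$ lies on no triangle and on exactly $k+1$ pentagons. In particular, $Y$ spans no cycle, and the cluster has exactly six edge-ends that are not on its triangles.

Consider a pentagon with $y$ vertices in $Y$ and $\tau$ edges on triangles. It sends $10-y$ edges to the other six vertices, and only the $\tau$ apexes receive two. Hence $y+\tau\geq4$. If $\tau\geq2$, the pentagon contains a vertex on three triangles, and this vertex determines it. If $\tau\leq1$, it contains three consecutive vertices of $Y$; the middle one has $k=2$ and determines it. Fewer than $f_3$ vertices lie on three triangles, so some vertex has $k=2$, and $f_3\geq3$. Also $f_3\neq5$, since otherwise $f_4=0$ and $Y$ spans a cycle. Two cases remain.

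If the cluster is a triangle with its three neighbors, then the three faces along its sides are pentagons with $y=\tau=2$. So the six edges leaving the cluster end in $Y$, as do the four edges at the eleventh vertex. Then $Y$ spans only one edge, and no vertex has $k=2$.

If the cluster is a strip, then at least two pentagons have $\tau\leq1$, so $Y$ spans a path. The two inner vertices of this path lie on four pentagons in all. Thus $f_3=4$, and every pentagon has $\tau\geq1$, so all its vertices lie in $Y$ or the cluster. The six edges leaving $Y$ lie on pentagons, so they end in the cluster. This isolates the eleventh vertex.

We conclude that $f_3=f_5=0$. The quotient is not bipartite, since it has at least $34$ pairs at distance two, while its color classes would contain at most $\binom42+\binom72=27$ pairs. A nonbipartite quadrangulation of $\mathbf{RP}^2$ is $4$-chromatic \citep{youngs}, and the only triangle-free $4$-chromatic graph on eleven vertices is the Gr\"otzsch graph \citep{chvatal}. So $H$ is the bipartite double cover of the Gr\"otzsch graph, which is $G(X_{11})$. Now apply Lemma~\ref{compare} to $X_{11}$ and to $X$.
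\end{proof}

\section{Geometric Constraints}\label{geom}

An octagon has side $\psi\geq45\dg$, and in suitable coordinates
\[
a_0=(\cos\beta,0,-\sin\beta),\quad a_1,a_3=(\pm\cos\gamma,\sin\gamma,0),\quad a_2=(0,\cos\beta',-\sin\beta'),
\]
where $\cos\beta\cos\gamma=\cos\beta'\sin\gamma=\mu$. With $B=\tan\beta$ and $C=\tan\beta'$, we have
\[
\mu^{-2}=2+B^2+C^2,\qquad\cos2\gamma=\mu^2(B^2-C^2),\qquad \sin^22\gamma\,(1-\sin^2\beta\sin^2\beta')=\sin^22\psi.
\]
By shifting indices and reflecting, we can \emph{normalize} the octagon so that $B\geq0$ and $\cos2\gamma\geq|\sin\beta\sin\beta'|$. Since $\cos\beta\cos\beta'\geq2\mu^2$, this gives
\begin{equation}\label{normal}
|C|\leq(\sqrt2-1)B,\qquad\sin^22\gamma\leq\sin2\psi.
\end{equation}
The other lines of a packing that contains the octagon meet
\[
R=\{x\in S^2:x_3\geq0,\ \ip{x}{a_j}\leq\mu\text{ for all }j\}.
\]
Let $R^*\supseteq R$ be defined in the same way without the condition for $j=0$.

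\begin{lem}\label{nested}
If $B\geq0$ decreases while $C$ stays fixed, then $R^*$ grows. If $0\leq\cos2\beta\leq\mu$, then $R=R^*$.
\end{lem}

\begin{proof}
The conditions defining $R^*$ are $x_3\geq0$ and
\[
|x_1|\sec\beta+|x_2|\sec\beta'\leq1,\qquad|x_2-Cx_3|\leq\sin\gamma,\qquad Bx_3-x_1-\cos\gamma\leq0.
\]
The first two weaken as $B$ decreases, and the first implies $x_3\geq B|x_1|$. Where the third is tight or fails, we therefore have $x_3\geq B\mu^2/\cos\gamma$. This exceeds $\partial_B\cos\gamma=B\mu^2\sin^2\gamma/\cos\gamma$, so the third condition persists as well. Finally, $x_3\geq B|x_1|$ and $|x_1|\leq\cos\beta$ give $\ip{x}{a_0}\leq\cos2\beta$.
\end{proof}

Write $\bar x=(-x_1,x_2,x_3)$ and $x'=(x_1,-x_2,x_3)$. The boundary of the cap about $a_1$ is
\[
K(\theta)=\mu a_1+\sin\psi\,(-\sin\gamma\sin\theta,\ \cos\gamma\sin\theta,\ \cos\theta).
\]
Define $b_0\geq0$ and $b_2$ by $\cos b_0=\tan\gamma\cot\psi$ and $\cos b_2=\cot\gamma\cot\psi$, where $b_2$ has the sign of $C$. Put
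\[
s=\bar a_4=K(b_0-90\dg),\qquad c=K(\theta_c),\quad\theta_c=b_0+\alpha-90\dg,\qquad k_\pm=K(90\dg-\alpha\pm b_2).
\]
Then $c$, $k_+$ and $k_-'$ are apexes over $sa_1$, $a_1a_2$ and $a_6a_7$. We will use three elementary facts.

First, suppose a subset of an open hemisphere is cut out by finitely many conditions $\ip xv\leq\kappa$ with $\kappa\geq0$. Then two of the conditions are tight at each extreme point of its convex hull. We call these points \emph{corners}. Distance bounds below $90\dg$ need only be checked at corners.

Second, the point of $K$ nearest to $\bar K(\theta')$ has parameter
\begin{equation}\label{bearing}
\arctan\frac{\mu\sin2\gamma+\sin\psi\sin\theta'\cos2\gamma}{\sin\psi\cos\theta'}.
\end{equation}
For the octagons of Sections~\ref{nine} and~\ref{ten}, this exceeds $41\dg$ when $-1\dg\leq\theta'<90\dg$. So $d(K(\theta),\bar K(\theta'))$ decreases in $\theta\in[-1\dg,41\dg]$.

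Third, suppose $z$ has inner products $u,v$ with the ends of an edge. Its inner product with the apex on its own side of that edge is
\begin{equation}\label{apex}
f(u,v)=\frac{\mu(u+v)+\sqrt{(1+2\mu)(1-\mu^2-u^2-v^2+2\mu uv)}}{1+\mu}.
\end{equation}

\subsection{Chains of Longitudes}

Give $x=(\sin\phi,\cos\phi\sin\lambda,\cos\phi\cos\lambda)$ the latitude and longitude $(\phi,\lambda)$. Points at latitudes $\phi,\phi'$ with $|\phi-\phi'|\leq\psi$ are at least $\psi$ apart exactly when their longitudes differ by at least
\[
\Delta(\phi,\phi')=\arccos\frac{\mu-\sin\phi\sin\phi'}{\cos\phi\cos\phi'}.
\]
The fraction is strictly convex in $\tan\phi$, so $\Delta$ is strictly concave in $\tan\phi$ while $0\leq\Delta\leq90\dg$. Consequently, \emph{a sum of such terms over a box of latitudes is least at a vertex of the box}. Also, $\Delta$ increases with $\phi$ while $\mu\sin\phi\leq\sin\phi'$.

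The points $a_2,a_6$ are at $(0,\beta'\pm90\dg)$. So if points of $R^*$, ordered by longitude, have latitudes $\phi_1,\ldots,\phi_r\in[-30\dg,30\dg]$, then their \emph{chain} satisfies
\begin{equation}\label{chain}
\Delta(0,\phi_1)+\Delta(\phi_1,\phi_2)+\cdots+\Delta(\phi_r,0)\leq180\dg.
\end{equation}
For a sharper version, put $\Gamma^\pm(y,\phi)=90\dg\pm(\beta'-\lambda(y))+\Delta(\phi(y),\phi)$. Three points $y^-,z,y^+$ of a packing, ordered by longitude, satisfy
\begin{equation}\label{three}
\Gamma^-(y^-,\phi(z))+\Gamma^+(y^+,\phi(z))\leq180\dg.
\end{equation}
Let $m_\pm$ be the points $(0,\beta'\pm(90\dg-\psi))$.

\begin{lem}\label{corner}
Let $\psi\in\{\psi_9,\psi_{10}\}$, $\gamma\leq45\dg$ and $0\leq\phi\leq30\dg$. Among $y\in R^*$ with $0\leq\phi(y)\leq30\dg$, the least value of $\Gamma^+(y,\phi)$ at a given latitude increases once that latitude exceeds $\phi(k_+)$. The overall minimum is attained at $m_+$ or $k_+$. The same holds for $\Gamma^-$ with $m_-$ and $k'_-$.
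\end{lem}

\begin{proof}
We have $\Gamma^+(y,\phi)\geq\Delta(0,\phi(y))+\Delta(\phi(y),\phi)$, with equality at $m_+$ and $k_+$. So concavity handles $\phi(y)\leq\phi(k_+)$. At higher latitudes, the cap about $a_1$ forces $\lambda(y)$ down at a rate of at least $(\cot^2\gamma-\tan^2\phi(y))^{1/2}>0.8$, while $\Delta(\phi(y),\phi)$ falls at a rate of at most $0.76$.
\end{proof}

\section{Nine Lines}\label{nine}

Let $X$ be optimal for $n=9$. By Lemma~\ref{reduction}, it consists of an octagon and $\pm Y$ for a five-point set $Y\subseteq R$.

Suppose that the side $\psi$ exceeds $\psi_9$. The difference $\sin^22\psi-\sin^42h$ has the sign of $(5\mu^2-1)(13\mu^3+\mu^2-5\mu-1)$, which is negative. So \eqref{normal} gives $\gamma<h$, that is, $\cos2\beta<\mu$. Also $B\leq1$, since $\mu\geq\mu_7$. By Lemma~\ref{nested}, we can shorten the octagon slightly and keep $Y\subseteq R$. By compactness, we may therefore assume that the octagon is normalized and has side $\psi=\psi_9$. The points of $Y$ are still at least $\psi(X)$ apart. In radians, $\eps:=h-\gamma$ lies in $[0,0.0153]$.

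Let $t=\tan(\psi_9/2)=2\sin(\pi/14)$, so that $t^3-t^2-2t+1=0$. Put $\nu=1-t^2$, and write $[x,y,z]$ for $(x,y\sqrt{1-t},z)/\sqrt{1+t^2}$. We fix the following points, which do not depend on $\eps$.
\[
\begin{array}{lll}
p_0=[0,\nu t^2,1+t^3]&\approx(0,\ 0.1081,\ 0.9941)&(\phi_0,\lambda_0)\approx(0,\ 6.21\dg)\\
p_1=[\nu t,\nu t,1]&\approx(0.3261,\ 0.2429,\ 0.9136)&(\phi_1,\lambda_1)\approx(19.03\dg,\ 14.89\dg)\\
p_2=[t,\nu,\nu]&\approx(0.4066,\ 0.5458,\ 0.7327)&(\phi_2,\lambda_2)\approx(23.99\dg,\ 36.68\dg)\\
p_3=[t^2,\nu(1+t),\nu^2]&\approx(0.1810,\ 0.7887,\ 0.5875)&(\phi_3,\lambda_3)\approx(10.43\dg,\ 53.32\dg)\\
r=[\nu,\nu^2t,2\nu t]&\approx(0.7327,\ 0.1948,\ 0.6521)
\end{array}
\]
The polygon $P=p_0p_1p_2p_3\bar p_3\bar p_2\bar p_1$ is a regular heptagon whose long diagonals have length $\psi$. When $\eps=0$ and $C>0$, we have $s=[1,0,t]$, $a_1=[\nu,1,0]$, $a_2=[0,1+t,-t^2]$, $c=k_-=p_2$ and $k_+=p_3$. In that case the pairs
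\[
sp_1,\quad p_0p_2',\quad p_1p_2',\quad p_1\bar p_1',\quad ra_1,\quad rp_0,\quad rp_2',\quad rp_3
\]
are also at distance $\psi$. All of these are polynomial identities in $t$.

\subsection{Partitioning the Region}

Let $M$ be the part of $R$ with $|\lambda|\leq\lambda_1$ on the same side of the great circle $p_1p_1'$ as $a_4$. Let $E^+$ be the part with $\lambda\geq\lambda_1$ on the same side of $p_1p_2$ as $a_4$, and define $E^-$ likewise with $\lambda\leq-\lambda_1$ and $p_1'p_2'$. These sets are closed. Put $D=E^+\cup M\cup E^-$, let $T$ be the closure of $R\setminus D$, and let
\[
N=\{x\in T:x_2\geq0,\ d(x,p_3)<\psi\}.
\]

\begin{lem}\label{pieces}
\begin{enumerate}
\item[(i)] The sets $E^\pm$ and $M$ have diameter at most $\psi$, and less than $\psi$ if $\eps>0$.
\item[(ii)] Suppose two points of $T$ are at least $\psi$ apart. Then either one lies in $N$ and the other in $N'$, or $\eps=0$ and they form one of the pairs $sp_1$, $sp_1'$, $sp_2$, $sp_2'$, $rp_2'$, $r'p_2$.
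\end{enumerate}
\end{lem}

\begin{proof}
Dots denote derivatives in $\eps$. On the whole interval, $\dot b_0=2\cot b_0/\sin2\gamma\in[2.78,3.08]$ and $\dot\beta=\tan\gamma\cot\beta\geq1.87$, while $|b_2|$ falls at a rate of at least $7.9$. Since $9.5\dg<\theta_c<12.1\dg$, differentiating $K$ gives $\dot c_1\leq-0.78$, $\dot c_2\geq1.06$ and $\dot c_3\geq-0.49$. Hence
\[
\ip{c}{\bar p_1}\geq\mu+0.06\eps,\qquad\ip{c}{\bar p_2}\geq\mu+0.5\eps.
\]
Let $\theta_3\approx37.74\dg$ be the parameter of $p_3$ at $\eps=0$. The derivative of $\ip{K(\theta_3-3\eps)}{\bar p_1}$ is at least $0.44-0.32$, where the two terms come from the change of parameter and from the motion of $a_1$. Both $k_\pm$ lie on $K$ between $c$ and $K(\theta_3-3\eps)$. So $\ip{k_\pm}{\bar p_1}\geq\mu$, strictly if $\eps>0$.

Let $w$ be the point near $p_2$ where the great circle $p_1p_2$ meets $K$. We have $\mu\geq\ip{p_2}{a_1}\geq\mu-0.134\eps$, and $\ip{\cdot}{a_1}$ grows along that great circle at a rate above $0.61$. So $d(w,p_2)\leq0.22\eps$. Let $g$ be the point of the segment $\bar p_1p_1$ at distance $\psi$ from $a_4$. The bound on $\dot\beta$ gives $d(g,\bar p_1)\geq1.7\eps$, and so $\ip{g}{p_2}\geq\mu+\eps$.

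The corners of $M$ are $p_1,p_1',g,g'$. Those of $E^+$ are $p_1,w,k_+$ on one side and $g,\bar c,\bar k_+$ on the other, and $E^-$ is similar. The estimates above cover all distant pairs except $w\bar k_+$, $k_+\bar c$ and $k_+\bar k_+$. These are no longer than $w\bar c$ by \eqref{bearing}. This proves (i).

Next, $\ip{r}{a_1}\geq\mu+0.34\eps$. Move from $r$ toward $p_0$ along the circle about $p_3$, until we reach $K$ at a point $r^*$. During this motion $\ip{\cdot}{a_1}$ falls at a rate below $0.69$, while $\ip{\cdot}{p_2'}$ and $\ip{\cdot}{p_0}$ grow at rates above $0.53$ and $0.67$. Thus
\begin{equation}\label{rstar}
\ip{r^*}{w'}\geq\mu+0.04\eps,\qquad\ip{r^*}{p_0}\geq\mu+0.33\eps.
\end{equation}
The set $T$ lies in the hull of $s,p_1,p_1',w,w'$. The part of $T\setminus N$ with $x_2\geq0$ lies in the hull of $s$, $r^*$ and the points of $p_1p_1'$ with $0\leq x_2\leq0.08$. Each point of the second list is within $\psi$ of each point of the first, with equality only for pairs named in (ii). Finally, the half of $T$ with $x_2\geq0$ has diameter at most $\psi$, attained only by pairs containing $s\notin N$.
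\end{proof}

\begin{lem}\label{ninetip}
At most one point of $Y$ lies outside $D$.
\end{lem}

\begin{proof}
Otherwise Lemma~\ref{pieces}(ii) gives $x\in N$, $\tilde x\in N'$, and three points in $D$. The part of $T$ with $|x_2|\leq0.38$ has the corners $s$, $p_1$, $p_1'$, and approximately $(0.56,\pm0.38,0.74)$ and $(0.37,\pm0.38,0.85)$. It contains no pair at distance $\psi$ that avoids $s$. So, allowing $C$ either sign, we may assume $\tilde x_2\leq-0.38$.

The longitudes in $E^+$ lie in $[\lambda_1,\lambda_3]$. The cap about $x$ contains $p_3$ and $(\phi_3,\lambda_1)$. By the monotonicity of $\Delta$, it contains all of $E^+$ with $\phi\geq\phi_3$. Likewise, the cap about $\tilde x$ contains $(-5\dg,-\lambda_1)$ and $(-5\dg,-\lambda_3)$, where the inner products exceed $0.69$. So it contains all of $E^-$ with $\phi\geq-5\dg$.

Now let $o$ be the midpoint of $p_1p_1'$, and let $p=(0,\lambda_0-\eps)$. By \eqref{rstar}, $\ip{r^*}{p}\geq\mu+0.19\eps$, so the cap about $x$ contains $p$, $o$, $p_1$ and $(0,\lambda_1)$. Similarly, $\ip{w'}{p}\geq\mu+0.38\eps$, so $d(\tilde x,p)\leq\psi$, and the cap about $\tilde x$ contains $o$, $p_1'$ and $(0,-\lambda_1)$. Together the two caps cover all of $M$ with $\phi\geq0$.

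Every pair at distance $\psi$ within one piece now has a covered end. So the three points are $y^\pm\in E^\pm$ and $z\in M$, with
\[
-\phi_2\leq\phi(y^+)<\phi_3,\qquad-\phi_1\leq\phi(z)<0,\qquad-\phi_2\leq\phi(y^-)<-5\dg.
\]
Put $\Gamma(\phi)=\Gamma^-(y^-,\phi)+\Gamma^+(y^+,\phi)$. We show that $\Gamma(-\phi_1)>180\dg$ and $\Gamma(0)\geq180\dg$. By concavity, this contradicts \eqref{three}.

At $\phi=\phi_3,-5\dg,-\phi_2$, the function $\Delta(0,\phi)+\Delta(\phi,-\phi_1)$ is approximately $85.54\dg$, $94.9\dg$, $94.46\dg$. The first and last values sum to exactly $180\dg$, because $a_2p_3\bar p_1\bar p_2'a_6$ is a path of contacts at $\eps=0$. This gives the first claim.

By Lemma~\ref{corner} and its mirror image, $\Gamma(0)\geq2\Delta(0,\phi(k_+))+2\Delta(0,\phi(k_-))$. This is at least $180\dg$ exactly when $\sec^2\phi(k_+)+\sec^2\phi(k_-)\leq\mu^{-2}$. Equality holds at $\eps=0$, by the path $a_2p_3p_0p_2'a_6$. In general,
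\begin{equation}\label{klat}
\sin\phi(k_\pm)=\sin\psi\,\sin(90\dg-\alpha\mp\xi),\qquad\tan\xi=C\cos\beta.
\end{equation}
The sum of the squared secants is even and convex in $\xi$, and $|\xi|$ decreases as $\eps$ grows. This gives the second claim.
\end{proof}

\subsection{The Optimal Configurations}

Four points of $Y$ lie in $D$, so two lie in the same piece. By Lemma~\ref{pieces}(i), $\eps=0$ and $\psi(X)=\psi_9$. In particular, the octagon was never shortened. Take $C>0$.

We have $E^+\subseteq P$ and $E^-\subseteq P'$. The caps about the ends of a long diagonal of $P$ cover $D\setminus P'$, and symmetrically for $P'$. Two points in $M$ must be $p_1,\bar p_1'$ or $\bar p_1,p_1'$, and then the other two lie in $E^\pm$. In every case, $Y\cap D$ consists of a long diagonal of $P$ and a long diagonal of $P'$. Since $p_3',\bar p_3'\notin R$, the latter is $p_2'\bar p_2'$, $p_1'\bar p_2'$ or $p_2'\bar p_1'$.

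Every long diagonal of $P$ has an end among $p_0,\ldots,p_3$, so the fifth point is not in $N$. Similarly, it is not in $N'$. By Lemma~\ref{pieces}(ii), it is $s$, or it is $r$ and $p_2'\in Y$. In the second case $p_1,p_2\notin Y$, so $Y$ contains $p_0$ or $\bar p_1$. This excludes $\bar p_1'$, so $\bar p_2'\in Y$. The reflection $a_j\mapsto a_{5-j}$ of the octagon exchanges $\bar p_2'$ with $s$. We may therefore assume that $s\in Y$.

The reflection $x\mapsto\bar x$ preserves the lines through $s$ and the octagon, so four cases remain.
\begin{itemize}
\item If $p_2',\bar p_2'\in Y$, then $a_0,s,a_7,p_2',a_6,\bar p_2',a_5$ span the antiprism. The vertices of $P$ are the inner apexes of its heptagon, so $X\cong X_9^A$.
\item If $Y\cap D=\{p_1',\bar p_2',p_2,\bar p_1\}$, then $a_1,s,p_2,p_1',\bar p_1,\bar p_2',a_4$ span an antiprism. Choosing an octagon within it returns us to the first case.
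\item If $Y\cap D=\{p_1',\bar p_2',p_2,\bar p_2\}$, then $X$ is the pinwheel on $sa_1a_0$.
\item If $Y\cap D=\{p_1',\bar p_2',p_3,\bar p_1\}$, then $X$ is the pinwheel on $\bar p_2'a_4a_5$.
\end{itemize}
The packings $X_9^A$ and $X_9^B$ have $19$ and $18$ pairs of lines in contact, so they are not isometric. This proves Theorem~\ref{main}(i).

\section{Ten Lines}\label{ten}

Let $X$ be optimal for $n=10$, so that $\psi_{10}\leq\psi(X)\leq\psi_9$. It consists of a normalized octagon and $\pm Y$ for a six-point set $Y\subseteq R$. By \eqref{normal},
\begin{equation}\label{regime}
|\beta'|\leq10.45\dg,\qquad\text{and}\qquad\psi(X)\geq47.03\dg\ \text{ if }|\beta'|\geq8.5\dg.
\end{equation}
Decrease $B$ until the side is $\psi=\psi_{10}$, without normalizing again. Then $Y\subseteq R^*$ by Lemma~\ref{nested}, and
\[
16.7\dg\leq\beta\leq19.41\dg,\qquad43.32\dg\leq\gamma\leq44.25\dg,\qquad-0.74\dg\leq\theta_c\leq3.17\dg.
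\]
By \eqref{klat}, the latitudes of $k_\pm$ lie in $[10\dg,24.05\dg]$, and one of them is below $17.3\dg$. If $|\beta'|\leq8.5\dg$, then both are below $22.8\dg$, and $\beta\geq17.69\dg$. Let $Z$ be the cap about $s$, and put $R_0=R^*\setminus Z$. This set is symmetric under $x\mapsto\bar x$, and it satisfies $|\phi|<30\dg$ and $|\lambda|<55\dg$. For use in \eqref{chain}, we record these lower bounds, in degrees:
\[
\begin{array}{c|ccccccc}
\phi&-30&0&2.5&8&9&11&15\\\hline
\Delta(0,\phi)&37.6&46.67&46.6&46.1&45.99&45.65&44.7\\
\Delta(-30\dg,\phi)&54.4&37.6&35.08&28.2&26.66&23.1&12.8
\end{array}
\]

\subsection{Locating the Points}

\begin{lem}\label{tentip}
At most one point of $Y$ lies in $Z$.
\end{lem}

\begin{proof}
The set $R^*\cap Z$ lies in the sector $c'sc$, whose half-angle is below $43.5\dg<\alpha$. So $Y\cap Z$ has at most one point in each half. Suppose it has two, and let $x$ be the one with $x_2>0$. Then $d(x,c')\geq\psi$. By \eqref{bearing}, the cap about $c'$ covers $K$ from $s$ to $K(-24.2\dg)$. So $x$ lies in the hull of two arcs: $K([-24.2\dg,\theta_c])$, and the part of the arc of the sector that lies outside the cap about $c'$. On both arcs the latitude exceeds $25\dg$, and the inner products with $(2.5\dg,0)$, $(2.5\dg,40\dg)$ and $(9\dg,55\dg)$ exceed $0.69$. The mirror statement holds for the second point.

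Hence the other four points of $Y$ have $\phi<9\dg$, and they have $\phi<2.5\dg$ if $|\lambda|\leq40\dg$. The middle two by longitude have $|\lambda|\leq100.45\dg-37.6\dg-26.66\dg<40\dg$. The chain of the four points is then least at the latitudes $(-30\dg,2.5\dg,-30\dg,9\dg)$ or their reverse. There it exceeds $180.4\dg$, contrary to \eqref{chain}.
\end{proof}

Choose five points of $Y\cap R_0$. No four of them have $\phi\geq0$, or $\phi\leq0$, since $5\cdot37.6>180$. After possibly applying $x\mapsto\bar x$, exactly three have $\phi\geq0$. Call them $y^-,z,y^+$ in order of longitude, and call the other two $l^-,l^+$ in the same order.

\begin{lem}\label{center}
We have $\phi(z)<11\dg$ and $\lambda(l^-)<\lambda(z)<\lambda(l^+)$.
\end{lem}

\begin{proof}
Suppose $\phi(z)\geq11\dg$. By Lemma~\ref{corner}, each term of \eqref{three} exceeds $84.2\dg$, so $|\lambda(z)|\leq|\beta'|+5.8\dg$. Since $z\notin Z$, its latitude is at most the value $\phi^*$ below. Lemma~\ref{corner} gives the following lower bounds on $\Gamma^\pm(y,\phi^*)$. In the second row, the gap between $y$ and $z$ is computed for the distance $47.03\dg$, as \eqref{regime} allows; the proof of Lemma~\ref{corner} is unchanged.
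\[
\begin{array}{c|ccc}
&\phi^*&\phi(y)\geq0&\phi(y)\geq15\dg\\\hline
|\beta'|\leq8.5\dg&26.35\dg&86.70\dg&93.40\dg\\
|\beta'|\geq8.5\dg&27.5\dg&86.45\dg&93.70\dg
\end{array}
\]
At $\phi=11\dg$, both terms of \eqref{three} exceed $88.5\dg$, and one exceeds $91.8\dg$. By concavity, \eqref{three} forces both $\phi(y^\pm)<15\dg$. One of them is below $8\dg$, since otherwise both terms exceed $91\dg$.

If some $l^\pm$ lay beyond $y^+$ in longitude, the chain $y^-,z,y^+,l^\pm$ would exceed $85.9\dg+60\dg+37.6\dg$. The same applies beyond $y^-$. So $y^-,l^-,l^+,y^+$ are in order of longitude. Their chain is least at the latitudes $(8\dg,0,-30\dg,15\dg)$ or their reverse, where it exceeds $184\dg$. This contradiction shows that $\phi(z)<11\dg$.

Finally, if both $l^\pm$ preceded $z$, then $l^-,l^+,z,y^+$ would require at least $107\dg+\Gamma^+(y^+,\phi(z))\geq107\dg+82.5\dg$ of longitude. The other side is symmetric.
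\end{proof}

\subsection{The Optimal Configuration}

Allowing $C$ either sign, assume $z_2\geq0$. Put
\[
u_j=\ip{z}{a_j},\qquad q=1-2\mu^2\approx0.0584,\qquad\eta=q+u_3.
\]
Call a point \emph{far} if it is at least $\psi$ from $z$. By Lemma~\ref{corner}, one of $m_+,k_+$ is far, and so is one of $m_-,k_-'$. It follows that $\lambda(z)\leq10.7\dg$ and $|\lambda(z)-\beta'|\leq7.5\dg$. Thus $|u_3|\leq u_1\leq0.27$, $u_3\leq0.13$ and $|u_2|\leq0.131$.

The function \eqref{apex} is strictly concave. It equals $\mu$ at $(q,0)$, $(\frac12,0)$, $(2\mu^2-\mu,-q)$ and their transposes. So if $f(u,v)\leq\mu$ and $0\leq u\leq0.27$, then
\begin{equation}\label{ellipse}
u+v\leq q\ \text{ when }0\leq v\leq0.2,\qquad u\leq q+3.4|v|\ \text{ when }-0.05\leq v\leq0.
\end{equation}
If $u_2\geq0$, then $m_+$ is not far, so $u_1+u_2\leq q$. If $u_2\leq0$, then $m_-$ is not far, so either $u_7<0$ or $u_7+u_6\leq q$. In both cases $\eta\geq\min(q,|u_2|)\geq0$.

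The closed cap about $z$ therefore meets both $K$ and $\bar K$. It does so in arcs $|\theta-\zeta_1|\leq b(u_1)$ and $|\theta-\zeta_3|\leq b(u_3)$, where
\[
\sin^2b(u)=\frac{2(q+u)}{(1+q)(1+u)},\qquad
\sin\zeta_3=\frac{z_1\sin\gamma+z_2\cos\gamma}{\sqrt{1-u_3^2}}=\frac{u_1+u_3\cos2\gamma}{\sin2\gamma\sqrt{1-u_3^2}},
\]
and $\zeta_1$ is obtained by exchanging $u_1$ and $u_3$.

\begin{lem}\label{covered}
The cap about $z$ contains $c$. It also contains $\bar c$, unless $\eta=0$ and it touches $\bar K$ at $\bar c$.
\end{lem}

\begin{proof}
The first claim holds because $|\zeta_1|<9\dg$ and $b(u_1)\geq b(0)>19.4\dg$. Next, $0\leq\zeta_3\leq15.8\dg$. If $\eta\geq0.05$, then $b(u_3)>17.9\dg$, which suffices. So suppose $\eta<0.05$, in which case $|u_2|\leq\eta$.

If $m_+$ is far, then $\lambda(z)\leq\beta'-2.3\dg$. This gives $\zeta_3\leq13.8\dg$ and $\eta\geq0.039$, so $b(u_3)>15.8\dg$, which again suffices.

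If $k_+$ is far, then $q-\eta\leq u_1\leq q+3.4\eta$ by \eqref{ellipse}. From $u_1+u_3=2z_2\sin\gamma$ and $u_2=(z_2-Cz_3)\cos\beta'$ we get $|C|\leq4.4\eta$. At $\eta=C=0$, both $\zeta_3$ and $\theta_c$ equal $\arcsin(q/(1+q))$. In general $\cos2\gamma=q-2\mu^2C^2$, and $\theta_c$ is within $2.1C^2$ radians of that value. Since $|C|\leq0.185$,
\[
|\zeta_3-\theta_c|\leq3.6\eta+2.2C^2\leq5.4\eta,\qquad\text{whereas}\qquad b(u_3)\geq1.37\sqrt\eta\geq6\eta.\qedhere
\]
\end{proof}

The cap about $z$ covers the part of $R_0$ at longitude $\lambda(z)$. By Lemma~\ref{covered}, it also covers the boundary arcs of $R_0$ that lead from there to $c$ and $\bar c$. So $y^+$ and $l^+$ lie in the curvilinear triangle enclosed by the caps about $z,a_1,a_3$. Two vertices of this triangle are
\[
y_0=K(\zeta_1+b(u_1)),\qquad l_0=\bar K(\zeta_3+b(u_3)).
\]
Its part with $\lambda\leq55\dg$ lies in the hull of $y_0$, $l_0$ and the points obtained by raising their parameters to $41\dg$, if these are smaller. By \eqref{bearing}, no other pair in this hull reaches $\max(\psi,d(y_0,l_0))$. Hence $d(y_0,l_0)\geq\psi(X)\geq\psi$. In terms of angles at $z$, this says that
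\begin{equation}\label{angle}
\alpha+b(u_1)+b(u_3)-A\leq0,\qquad A:=\angle a_1za_3=\arccos\frac{-\cos2\gamma-u_1u_3}{\sqrt{(1-u_1^2)(1-u_3^2)}}.
\end{equation}

If $u_3\geq0$, then $A<96\dg$ and $\alpha+2b(0)>104\dg$, so \eqref{angle} fails. Thus $0\leq\eta<q$. The left side of \eqref{angle} strictly decreases in $\cos2\gamma\leq q$. It strictly increases in $u_1\geq q-\eta$, since $b'(u)=\cot b(u)/(1-u^2)>1$ and $|\partial A/\partial u_1|<0.1$. At $\cos2\gamma=q$ and $u_1=q-\eta$, it vanishes for $\eta=0$, and in general it is at least $1.37\sqrt\eta-2.9\eta-0.2\eta\geq2\eta$. So \eqref{angle} forces $\eta=0$, $u_1=q$ and $C=0$, and it holds with equality.

It follows that $\psi(X)=\psi_{10}$, so the octagon was never shortened. Moreover $y^+=k_+$ and $l^+=\bar c$. Since $z_2=0$, the same argument gives $y^-=k_-'$ and $l^-=\bar c'$. This conclusion applies to any five points of $Y\cap R_0$, so the sixth point of $Y$ lies in $Z$.

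We cannot have applied the reflection $x\mapsto\bar x$. If we had, then $c,c'\in Y$, and the sixth point would be $s$, although $d(s,a_0)=2\beta<\psi$. So the octagon and the five points span the nine fixed lines of $X_{10}$, with hexagon $a_0a_1k_+zk_-'a_7$. The other faces are triangles and rhombi, so the tenth line passes through the hexagon. This proves Theorem~\ref{main}(ii).

\section{Eleven Lines}\label{eleven}

By Lemma~\ref{reduction}, it remains to show that an optimal packing for $n=11$ has no octagon. Otherwise $45\dg\leq\psi\leq\psi_{10}$, so $\rho:=\sqrt{B^2+C^2}\leq0.3523$, and $R$ contains seven points that are pairwise at least $\psi$ apart.

\begin{lem}\label{boundary}
At most five of these points are at distance exactly $\psi$ from a vertex of the octagon.
\end{lem}

\begin{proof}
Let $180\dg-\tau_j$ be the angle of the octagon at $a_j$ on the side of $R$, so that $\tau_{j+4}=-\tau_j$. For any choice of starting index, without normalizing,
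\[
\tau_2=2\arctan(C\cos\beta),\qquad\tau_3=\arctan(B/\sin\gamma)-\arctan(C/\cos\gamma).
\]
Hence $|\tau_j|<39\dg$ for all $j$. Also $\tau_2+\tau_3\leq1.458|B|+0.62|C|$, so $\tau_j+\tau_{j+1}<32\dg$ for all $j$. Put $L=180\dg-2\alpha>48\dg$. The points in question lie on a closed curve made of arcs about the $a_j$, with angles $L-\tau_j>0$, which meet at the eight apexes over the edges.

The total angle is $8L$. Among six points, two are separated by a total angle of at most $4L/3$, and $4L/3<\alpha$ because $\alpha>65.5\dg$. Two consecutive full arcs exceed $4L/3$, so the stretch between these two points consists of at most three subarcs. Replace the subarcs by their chords. A chord of angle $\theta$ meets its arc at the angle $\delta=\arctan(\mu\tan\frac\theta2)$. This is convex in $\theta$, so consecutive chords have $\delta+\delta'\leq90\dg-\alpha<\alpha/2$. The chords form a convex path with exterior angles $\alpha-\delta-\delta'$. Placed consecutively in a single circle of radius $\psi$, they would have the smaller exterior angles $\delta+\delta'$, and their ends would be less than $\psi$ apart. By Cauchy's arm lemma, the two points are less than $\psi$ apart.
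\end{proof}

\begin{lem}\label{small}
The region $R$ has diameter less than $100\dg$ and lies within $55.5\dg$ of some point $o$.
\end{lem}

\begin{proof}
For $x,y\in R$, the segment from $x$ to $-y$ crosses an edge of the octagon. Both points are at least $h>40\dg$ from that edge, so $d(x,y)<100\dg$.

Normalize the octagon with $C\geq0$, and let $o$ be the unit vector along $(B,C,2)$. The inner products of $(B,C,2)$ with $a_0,\ldots,a_3$ are
\[
-B\cos\beta,\qquad B\cos\gamma+C\sin\gamma,\qquad-C\cos\beta',\qquad-B\cos\gamma+C\sin\gamma.
\]
Let $\sigma$ and $\delta$ be the sum and difference of the inner products of $o$ with the ends of an edge. By \eqref{normal}, $(|\sigma|,|\delta|)$ is at most $(0.15\rho,0.93\rho)$ for $\pm a_0a_1$, at most $(0.29\rho,0.86\rho)$ for $\pm a_3a_4$, and at most $(0.4\rho,0.7\rho)$ for the other edges. We also have $\sin^2h\geq0.4142+0.22\rho^2$. By \eqref{apex}, the inner product of $o$ with each apex is at least
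\[
\sqrt{0.4142+0.22\rho^2-0.131\sigma^2-0.708\delta^2}-0.415|\sigma|>0.569>\cos55.5\dg.
\]
These apexes are the corners of $R$.
\end{proof}

We now use only that the seven points are at least $45\dg$ apart. As in Section~\ref{geom}, the least angle that two of them subtend at a pole, over a box of distances from the pole, occurs at a vertex of the box. Two points at distances in $[22.5\dg,55.5\dg]$ from $o$ subtend more than $54.3\dg$. At most one point is nearer to $o$. If its distance is at least $16.5\dg$, it subtends more than $45.5\dg$ with each other point. Since $5\cdot54.3+2\cdot45.5>360$, some point $z$ is within $16.5\dg$ of $o$, and hence within $72\dg$ of all of $R$.

We claim that in every such seven-point set containing $z$, the other points are less than $60\dg$ from $z$. Suppose the farthest one, $u$, is at distance $\theta\in[60\dg,72\dg]$. Any two of the six subtend at $z$ an angle of at least
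\[
g(\theta)=\min\bigl\{2\arcsin(\sin22.5\dg/\sin\theta),\ \arccos\tan(\theta/2)\bigr\}.
\]
Three of the five points other than $z,u$ lie on one side of the great circle $zu$. So one of them subtends at least $3g(\theta)$ with $u$. Since it is within $100\dg$ of $u$, this angle is at most
\[
\Omega(\theta)=\arccos\frac{\cos100\dg-\cos45\dg\cos\theta}{\sin45\dg\sin\theta}.
\]
Both $g$ and $\Omega$ are decreasing, so the following bounds, in degrees, give a contradiction.
\[
\begin{array}{c|cccc}
\theta&[60,65]&[65,69]&[69,71]&[71,72]\\\hline
3g\geq&149.8&139.7&133.4&130.1\\
\Omega\leq&149.5&137.6&130.4&127.2
\end{array}
\]

For any two of the six points $x,y$, the claim gives $\ip zy>\frac12\geq\ip zx\ip xy$. So the angle $zxy$ is acute, and moving $x$ directly away from $z$ increases its distance from every other point. The claim remains valid during this motion. We may therefore move the six points, one at a time, until each is at distance $\psi$ from a vertex of the octagon. This contradicts Lemma~\ref{boundary} and completes the proof of Theorem~\ref{main}.

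\section{Future Work}

The conjectures of \citet{chs} for $12\leq n\leq55$ remain open. The arguments of Section~\ref{rigid} extend to larger $n$ whenever $180\dg/\psi$ is not an integer, so short drawings could be used to discard many candidates at once in a computer enumeration. Section~\ref{comb}, however, depends on having at most eleven lines. For $12\leq n\leq16$, the conjectured distances lie between $36\dg$ and $45\dg$, and the natural replacement for the octagon is a decagon, which has one more degree of freedom. The case $n=16$ seems especially attractive. Its conjectured contact graph is the graph of the rhombic triacontahedron, which continues the sequence formed by the rhombic dodecahedron for $n=7$ and the rhombic icosahedron for $n=11$.

\end{document}
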